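\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\K{\mathcal{K}}
\def\O{\mathcal{O}}
\def\e{\mathbf{e}}
\def\eps{\varepsilon}
\def\Pinf{P^{(\infty)}}
\def\Kcr{K_{\mathrm{cr}}}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\diag{\mathop{\mathrm{diag}}\nolimits}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rhp}[theorem]{RH problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the critical kernel limit in the quartic/quadratic two-matrix model}
\author{Claude}
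\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duits and Geudens proved that at the multi-critical point of the quartic/quadratic two-matrix model the correlation kernel has a triple scaling limit, which is described by a $4\times4$ Riemann-Hilbert problem. We give a shorter proof. The kernel is a double integral of orthogonal polynomials for a quartic weight, and its limit follows from a $2\times2$ steepest descent analysis and dominated convergence. One Airy-type estimate and Liouville's theorem then identify the limit, and also solve the $4\times4$ problem. The original restriction to matrix sizes divisible by six is not needed.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M_1,M_2)$ be a pair of $n\times n$ Hermitian matrices whose joint density is proportional to
\[
\exp\left(-n\Tr\left(V(M_1)+W(M_2)-\tau M_1M_2\right)\right),
\]
where $\tau>0$ and
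\begin{equation}\label{eq:VW}
V(x)=\tfrac12x^2,\qquad W(y)=\tfrac14y^4+\tfrac\alpha2y^2 .
\end{equation}
At $(\alpha,\tau)=(-1,1)$ the limiting eigenvalue density of $M_1$ has a square root zero at the origin, inside its support. Duits and Geudens \cite{DG} found the local correlations near this point. They showed that the correlation kernel converges to a kernel $\Kcr$ built from a Riemann-Hilbert (RH) problem of size $4\times4$. Our aim is a simpler proof of their theorem.

The proof in \cite{DG} applies the Deift/Zhou method to a $4\times4$ RH problem for biorthogonal polynomials. It uses a preliminary transformation from \cite{DKM}, modified $\lambda$-functions on a four-sheeted Riemann surface, and three families of lenses. It also needs a solvability theorem for the model problem, which is derived from a $4\times4$ Lax pair and the results of \cite{DKZ}. None of these ingredients is used below.

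We argue in three steps. Since $V$ is quadratic, the kernel is a double Gaussian transform of the Christoffel-Darboux kernel of a quartic weight. Next, we write one of the polynomials as the jump of its Cauchy transform. This lets us put both integrals on fixed rays, along which dominated convergence applies. The limit is a double integral of the $\Psi$-functions of Painlev\'e II. Finally, we recognize this integral as the value of a row vector that has the jumps of the $4\times4$ problem and one simple pole. Liouville's theorem computes such a vector, and the result is $\Kcr$.

Several of the ideas come from earlier work. Duits \cite[Sec.~5]{Du} pointed out that $M_1$ is the sum of a GUE matrix and an independent matrix from a one-matrix model. The double integral for such sums is due to Claeys, Kuijlaars and Wang \cite{CKW}. Claeys, Kuijlaars, Liechty and Wang \cite{CKLW} used it to find the local statistics when the Gaussian part is smaller than critical; here it is exactly critical. Our $2\times2$ analysis is a special case of that of Bleher and Its \cite{BI} and Claeys and Kuijlaars \cite{CK}, with the signed equilibrium measure of \cite{CK} and a shrinking disk as in \cite{BK,DG}.

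The closest work to our last step is that of Liechty and Wang \cite{LW}. They expressed the solution of the $4\times4$ problem by integrals of the $\Psi$-functions over trivalent contours, and deduced a contour integral formula for $\Kcr$ \cite[Th.~1.7]{LW}. We use their contours, and we arrange the integrals as in Kuijlaars \cite[Th.~2.8]{Kui}. Thus Theorem \ref{th:ident} below is known in substance. The argument in \cite{LW} goes through the two Lax systems and a lemma of \cite{DG}, whereas ours needs no differential equation. What we contribute is the direct passage to the limit and this shorter identification.

Apart from classical facts on orthogonal polynomials, we quote three standard results: the existence of the $\Psi$-functions for the Hastings-McLeod solution, the Airy parametrix at a regular edge, and the small norm theorem for RH problems. Each is stated where it is used.

\section{Statement of results}

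\subsection{Biorthogonal polynomials}

Let $p_k$ and $q_k$ be the monic polynomials of degree $k$ determined by
\[
\iint_{\R^2}p_j(x)q_k(y)e^{-n(V(x)+W(y)-\tau xy)}\ud x\ud y=h_k^2\,\delta_{jk},
\]
with $V$ and $W$ as in \eqref{eq:VW}.\footnote{The first display of $W$ in the arXiv version of \cite{DG} has $y^4/2$. This is a misprint: the analysis there is for $y^4/4$.} By the Eynard-Mehta theorem \cite{EyM}, the eigenvalues of $M_1$ are determinantal with kernel
\begin{equation}\label{eq:Kn}
K_n(x_1,x_2)=\sum_{k=0}^{n-1}\frac{p_k(x_1)}{h_k^2}\int_\R q_k(y)e^{-n(V(x_2)+W(y)-\tau x_2y)}\ud y .
\end{equation}

\subsection{Limiting kernel}

Fix $s,t\in\R$. Fractional powers are principal throughout. Put $\psi(\zeta)=\frac23\zeta^{3/2}+2s\zeta^{1/2}$ and $\A(\zeta)=B(\zeta)Ae^{\Theta(\zeta)}$, where
\begin{gather*}
B(\zeta)=\diag\left((-\zeta)^{-1/4},\zeta^{-1/4},(-\zeta)^{1/4},\zeta^{1/4}\right),\qquad
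A=\frac1{\sqrt2}\sm{1&0&-i&0\\0&1&0&i\\-i&0&1&0\\0&i&0&1},\\
\Theta(\zeta)=\diag\left(-\psi(-\zeta)+t\zeta,\ -\psi(\zeta)-t\zeta,\ \psi(-\zeta)+t\zeta,\ \psi(\zeta)-t\zeta\right).
\end{gather*}
For $k$ modulo $6$, let $\Gamma_k=e^{k\pi i/3}\R^+$, oriented outwards, and let $\Omega_k$ be the sector between $\Gamma_k$ and $\Gamma_{k+1}$. The $+$ side of a contour is on its left.

\begin{rhp}\label{rhp:M}
Find a $4\times4$ matrix function $M$ such that
\begin{itemize}
\item[\rm(1)] $M$ is analytic in each $\Omega_k$ and bounded near $0$;
\item[\rm(2)] $M_+=M_-J_k$ on $\Gamma_k$, where
\begin{align*}
J_0&=\sm{0&0&1&0\\0&1&0&0\\-1&0&0&0\\0&0&0&1},&
J_1&=\sm{1&0&0&0\\-1&1&0&0\\1&0&1&1\\0&0&0&1},&
J_2&=\sm{1&1&0&0\\0&1&0&0\\0&0&1&0\\0&-1&-1&1},\\
J_3&=\sm{1&0&0&0\\0&0&0&-1\\0&0&1&0\\0&1&0&0},&
J_4&=\sm{1&-1&0&0\\0&1&0&0\\0&0&1&0\\0&-1&1&1},&
J_5&=\sm{1&0&0&0\\1&1&0&0\\1&0&1&-1\\0&0&0&1};
\end{align*}
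\item[\rm(3)] $M(\zeta)=\left(I+\O(\zeta^{-1})\right)\A(\zeta)$ as $\zeta\to\infty$.
\end{itemize}
\end{rhp}

For distinct nonzero real $u$ and $v$, the critical kernel is
\begin{equation}\label{eq:Kcr}
\Kcr(u,v;s,t)=\frac1{2\pi i(u-v)}\begin{pmatrix}-1&1&0&0\end{pmatrix}M(iu)^{-1}M(iv)\begin{pmatrix}1&1&0&0\end{pmatrix}^T .
\end{equation}
It is extended to $\R^2$ by continuity.

\begin{remark}
This is the kernel of \cite{DG}. The contour there has two rays in each open quadrant. As in \cite{Kui}, we have merged them and multiplied their jumps, which does not change $M$ on $i\R$. Moreover, \cite{DG} writes the kernel in terms of $M(i\zeta)^{-T}C_+$, where the constant matrix $C_+$ has first two columns $(1,0,0,0)^T$ and $(0,-1,0,0)^T$ and is block diagonal. Transposing that expression gives \eqref{eq:Kcr}.
\end{remark}

We shall prove the main theorem of \cite{DG}, without its hypothesis $n\equiv0 \bmod 6$.

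\begin{theorem}\label{th:main}
Fix $a,b\in\R$ and let
\begin{equation}\label{eq:scaling}
\alpha=-1+2an^{-1/3}-bn^{-2/3},\qquad \tau=1+an^{-1/3}+2bn^{-2/3}.
\end{equation}
Then, uniformly for $u,v$ in compact subsets of $\R$,
\[
\lim_{n\to\infty}\frac1{n^{2/3}}K_n\left(\frac u{n^{2/3}},\frac v{n^{2/3}}\right)=\Kcr\left(u,v;\tfrac14(a^2-5b),-a\right).
\]
\end{theorem}

\subsection{A double integral for the limit}

Put
\[
\nu=2s-t^2,\qquad \theta(w)=\tfrac13w^3+\nu w,\qquad \sigma_3=\diag(1,-1).
\]
We use the following known fact \cite{FN,HMcL,FIKN}; see also \cite[Sec.~4]{CK}. For every real $\nu$ there are entire $\C^2$-valued functions $\Phi_1$, $\Phi_2$ and $\Phi_0=\Phi_1+\Phi_2$, with $\det(\Phi_1,\Phi_2)=1$, such that the matrix
\begin{equation}\label{eq:Phi}
\Phi(w)=\begin{cases}
(\Phi_1,\Phi_2),&|\arg(\pm w)|<\pi/6,\\
(\Phi_0,\Phi_2),&\pi/6<\arg w<5\pi/6,\\
(\Phi_1,\Phi_0),&-5\pi/6<\arg w<-\pi/6,
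\end{cases}
\end{equation}
satisfies
\begin{equation}\label{eq:Phias}
\Phi(w)=\left(I+\O(w^{-1})\right)e^{-i\theta(w)\sigma_3}\qquad\text{as }w\to\infty,
\end{equation}
uniformly in each closed sector. In the usual notation $\Phi(w)=\Psi(2^{-2/3}w;2^{2/3}\nu)$, where $\Psi$ solves the Flaschka-Newell RH problem for the Hastings-McLeod solution of Painlev\'e II.

Let $\Sigma_+$ run along two rays from $e^{5\pi i/6}\infty$ through $0$ to $e^{\pi i/6}\infty$. Let $\Sigma_-$ be its mirror image in $\R$, also oriented from left to right, and put $\Sigma=\Sigma_+\cup\Sigma_-$. Write $\widehat\Phi=\Phi_2$ on $\Sigma_+$ and $\widehat\Phi=\Phi_1$ on $\Sigma_-$. With $i\R$ oriented upwards, define
\begin{equation}\label{eq:K}
\K(u,v;s,t)=\frac1{(2\pi i)^2}\int_{i\R}\ud z\int_\Sigma\ud w\,
\frac{\det\bigl(\Phi_0(z),\widehat\Phi(w)\bigr)}{w-z}\,e^{-tz^2-uz+tw^2+vw}.
\end{equation}
By \eqref{eq:Phias} the determinant is $\O(e^{-c|z|^3-c|w|^3})$, and
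\begin{equation}\label{eq:dist}
|w-z|\ge\tfrac12(|z|+|w|),\qquad z\in i\R,\ w\in\Sigma .
\end{equation}
So the integral converges absolutely and is entire in $u$ and $v$. Theorem \ref{th:main} is the combination of the next two statements.

\begin{theorem}\label{th:limit}
Assume \eqref{eq:scaling}, and let $s=\frac14(a^2-5b)$ and $t=-a$. Then
\[
\lim_{n\to\infty}n^{-2/3}K_n\left(un^{-2/3},vn^{-2/3}\right)=\K(u,v;s,t),
\]
uniformly for $u,v$ in compact subsets of $\C$.
\end{theorem}

\begin{theorem}\label{th:ident}
For all $s,t\in\R$, RH problem \ref{rhp:M} has exactly one solution, and $\Kcr=\K$.
\end{theorem}

\subsection{Overview of the rest of the paper}

Section \ref{sec:aux} reduces $K_n$ to orthogonal polynomials and introduces the phase functions. Section \ref{sec:RH} proves Theorem \ref{th:limit}. Section \ref{sec:ident} proves Theorem \ref{th:ident} and is independent of the two sections before it. The letters $c$ and $C$ denote positive constants that do not depend on $n$.

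\section{Orthogonal polynomials and phase functions}\label{sec:aux}

In this section and the next we assume \eqref{eq:scaling}, we take $s$ and $t$ as in Theorem \ref{th:limit}, and $n$ is large.

\subsection{Reduction to a quartic weight}

Let $\gamma>0$ solve $3\gamma^4+(\alpha-\tau^2)\gamma^2=1$, and set
\[
\eps=1-\gamma^4,\qquad\beta=\tau\gamma,\qquad U(w)=(1-\eps)\left(\tfrac14w^4-w^2\right)+\tfrac\eps2w^2 .
\]
Then
\begin{equation}\label{eq:square}
V(x)+W(\gamma w)-\tau\gamma xw=\tfrac12(x-\beta w)^2+U(w).
\end{equation}
We have $\alpha-\tau^2=-2-(a^2+5b)n^{-2/3}+\O(n^{-1})$ and $\nu=-\frac12(a^2+5b)$. It follows that
\begin{equation}\label{eq:param}
\eps=\nu n^{-2/3}+\O(n^{-1}),\qquad\beta^2=1-2tn^{-1/3}+\O(n^{-2/3}).
\end{equation}
Let $\pi_k$ be the monic orthogonal polynomials for the weight $e^{-nU}$ on $\R$, and let $\kappa_k=\int\pi_k^2e^{-nU}$. The following formula is a case of \cite[Th.~2.3]{CKW}.

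\begin{lemma}\label{lem:double}
We have
\[
K_n(x,y)=\frac{n\beta}{2\pi i}\int_{i\R}\ud z\int_\R\ud w\,
\sum_{k=0}^{n-1}\frac{\pi_k(z)\pi_k(w)}{\kappa_k}\,e^{-nU(w)}\,e^{\frac n2(x-\beta z)^2-\frac n2(y-\beta w)^2}.
\]
\end{lemma}

\begin{proof}
Let $X$ and $X'$ be independent centered Gaussian variables of variance $1/n$. Consider the polynomial of degree $k$
\[
P_k(x)=\mathbb E\,\pi_k\left(\frac{x+iX}\beta\right)=\frac\beta i\sqrt{\frac n{2\pi}}\int_{i\R}\pi_k(z)e^{\frac n2(x-\beta z)^2}\ud z .
\]
The law of $X'+iX$ is rotation invariant, so $\mathbb E\,P_k(\beta w+X')=\pi_k(w)$. Hence
\[
\iint_{\R^2}P_j(x)\pi_k(w)e^{-\frac n2(x-\beta w)^2-nU(w)}\ud x\ud w=\sqrt{2\pi/n}\;\kappa_k\delta_{jk}.
\]
By \eqref{eq:square}, $p_k(x)$ and $q_k(\gamma w)$ are therefore constant multiples of $P_k(x)$ and $\pi_k(w)$. The constants cancel in \eqref{eq:Kn}, and the formula follows.
\end{proof}

\subsection{The functions $\varphi$ and $\vartheta$}

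Take $\sqrt{z^2-4}$ analytic off $[-2,2]$ and asymptotic to $z$ at infinity. Define
\[
\varphi(z)=\frac12\int_2^z\left((1-\eps)x^2+\eps\right)\sqrt{x^2-4}\ud x,\qquad z\in\C\setminus(-\infty,2],
\]
and write $\varphi^*$ for the same function with $\eps=0$. With $\mu(z)=\frac12\bigl(z-\sqrt{z^2-4}\bigr)=z^{-1}+z^{-3}+\cdots$, we have
\begin{equation}\label{eq:phiprime}
\tfrac12U'(z)-\varphi'(z)=(1-\eps)\left(z^2\mu(z)-z\right)+\eps\mu(z)=z^{-1}+\O(z^{-3}).
\end{equation}
So $\varphi=\frac12U-\log z+\ell+\O(z^{-2})$ at infinity for some constant $\ell$, and $e^{n\varphi}$ is analytic off $[-2,2]$. On $(-2,2)$ we have $\varphi_++\varphi_-=0$. Near the origin,
\begin{equation}\label{eq:phi0}
\varphi(z)=\mp\frac{\pi i}2\pm i\vartheta(z)\quad\text{for }\pm\Im z>0,\qquad
\vartheta(z)=\frac12\int_0^z\left((1-\eps)x^2+\eps\right)\sqrt{4-x^2}\ud x .
\end{equation}
Since $\vartheta(z)=\frac13z^3+\eps z+\O(|z|^5+|\eps z^3|)$, the first part of \eqref{eq:param} gives
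\begin{equation}\label{eq:match}
n\vartheta(z)=\theta(n^{1/3}z)+\O(n^{-1/4}),\qquad|z|\le n^{-1/4}.
\end{equation}

\subsection{Decay along the rays}

The size of our integrands will be governed by
\[
f(z)=\tfrac12U(z)+\tfrac12\beta^2z^2-\varphi(z).
\]

\begin{lemma}\label{lem:decay}
For all large $n$, all $z\in i\R$ and all $w\in\Sigma$,
\[
n\Re f(n^{-1/3}z)\le C-|z|^2,\qquad n\Re f(n^{-1/3}w)\ge|w|^2-C .
\]
\end{lemma}

\begin{proof}
By symmetry we may work in the upper half plane. There $\mu$ is bounded and $\Im\mu<0$. Also $\mu_+(0)=-i$ and $\mu(z)\sim1/z$ at infinity. Hence $-\Im\mu(z)\ge c/(1+|z|)$ on the rays with directions $d=e^{\pi i/6}$, $i$, $e^{5\pi i/6}$. By \eqref{eq:phiprime},
\[
f'(z)=(1-\eps)z^2\mu(z)+\eps\mu(z)+(\beta^2-1+\eps)z .
\]
We have $d^3=i$ on $\Sigma_+$ and $d^3=-i$ on $i\R^+$. Taking the sign $+$ in the first case and $-$ in the second, we get from \eqref{eq:param}
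\[
\pm\frac{\mathrm d}{\mathrm dr}\,n\Re f(n^{-1/3}rd)\ge\frac{c\,r^2}{1+n^{-1/3}r}-C(1+r),\qquad r>0.
\]
The first term on the right is at least $\frac c2r\min(r,n^{1/3})$. So the right-hand side exceeds $2r$ once $r$ and $n$ are larger than fixed constants, and it is bounded below for bounded $r$. Integrate, using $\Re f_+(0)=0$.
\end{proof}

\section{Riemann-Hilbert steepest descent analysis}\label{sec:RH}

\subsection{Riemann-Hilbert problem for $Y$}

Following \cite{FIK}, let $Y$ be the $2\times2$ matrix with columns
\[
Y_1(z)=\begin{pmatrix}\pi_n(z)\\-2\pi i\,\pi_{n-1}(z)/\kappa_{n-1}\end{pmatrix},\qquad
Y_2(z)=\frac1{2\pi i}\int_\R\frac{Y_1(x)e^{-nU(x)}}{x-z}\ud x .
\]
Then $Y_{2,+}-Y_{2,-}=Y_1e^{-nU}$ on $\R$, and $Y(z)=(I+\O(z^{-1}))z^{n\sigma_3}$ at infinity. The Christoffel-Darboux formula gives
\[
\sum_{k=0}^{n-1}\frac{\pi_k(z)\pi_k(w)}{\kappa_k}\,e^{-nU(w)}=\frac{\det\bigl(Y_1(z),Y_{2,+}(w)-Y_{2,-}(w)\bigr)}{2\pi i(w-z)}.
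\]
Insert this in Lemma \ref{lem:double}. For fixed $z\in i\R\setminus\{0\}$, move the integral of the term with $Y_{2,\pm}$ from $\R$ to $\Sigma_\pm$. No pole is crossed, $Y_2$ is bounded, and the Gaussian factor decays in the sectors that are swept out.

We express the result through $Z=e^{-n\ell\sigma_3}Ye^{-\frac n2U\sigma_3}$, with columns $Z_1$ and $Z_2$. Put $G(z)=\frac12U(z)+\frac12\beta^2z^2$. Then
\begin{multline}\label{eq:KZ}
K_n(x,y)=\frac{n\beta\,e^{\frac n2(x^2-y^2)}}{(2\pi i)^2}\int_{i\R}\ud z\left(\int_{\Sigma_+}-\int_{\Sigma_-}\right)\ud w\\
\times\frac{\det\bigl(Z_1(z),Z_2(w)\bigr)}{w-z}\,e^{n(G(z)-\beta xz)-n(G(w)-\beta yw)} .
\end{multline}
The matrix $Z$ satisfies $Z_+=Z_-\sm{1&1\\0&1}$ on $\R$, and $Ze^{n\varphi\sigma_3}=I+\O(z^{-1})$ at infinity.

\subsection{First transformation $Z\mapsto S$: opening of lenses}

By the Cauchy-Riemann equations, $\Re\varphi^*<0$ just above and below $(-2,0)\cup(0,2)$. Near $0$ we have $\Re\varphi^*(z)=\mp\frac13\Im z^3+\O(|z|^4|\Im z|)$ for $\pm\Im z>0$. We can therefore fix lenses around $(-2,0)$ and $(0,2)$ with the following properties. Their lips follow $\Sigma$ near $0$ and meet $i\R$ only at $0$, and $\Re\varphi^*(z)\le-c|z|^3$ on the lips outside small disks around $\pm2$. Define
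\[
S=\begin{cases}
Ze^{n\varphi\sigma_3}&\text{outside the lenses},\\
Z\sm{1&0\\\mp1&1}e^{n\varphi\sigma_3}&\text{inside the lenses, for }\pm\Im z>0 .
\end{cases}
\]
Then $S=I+\O(z^{-1})$ at infinity. With all contours oriented from left to right, $S$ has the jumps
\[
\begin{pmatrix}1&0\\e^{2n\varphi}&1\end{pmatrix}\text{ on the lips},\qquad
J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}\text{ on }(-2,2),\qquad
\begin{pmatrix}1&e^{-2n\varphi}\\0&1\end{pmatrix}\text{ on }\R\setminus[-2,2].
\]

\subsection{Parametrices}

The global parametrix is
\[
\Pinf(z)=\frac12\begin{pmatrix}\delta+\delta^{-1}&-i(\delta-\delta^{-1})\\i(\delta-\delta^{-1})&\delta+\delta^{-1}\end{pmatrix},\qquad
\delta=\left(\frac{z-2}{z+2}\right)^{1/4}.
\]
It has the jump $J$ on $(-2,2)$, has determinant one, and tends to $I$ at infinity.

The endpoints $\pm2$ are regular uniformly in $n$, since $(1-\eps)x^2+\eps$ is close to $4$ there. The Airy construction \cite[Sec.~7.6]{Deift} thus gives matrices $P^{(\pm2)}$ in small fixed disks around $\pm2$ which have the jumps of $S$ and equal $(I+\O(n^{-1}))\Pinf$ on the boundary circles.

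At the origin we use the disk $D=\{|z|<n^{-1/4}\}$. Let $H=I$ in the upper half plane and $H=J$ in the lower half plane. Then $E=\Pinf Hi^{n\sigma_3}$ is analytic in $|z|<2$ and $\det E=1$. Both $E$ and $E'$ are bounded near $0$, uniformly in $n$. Define
\begin{equation}\label{eq:P0}
P^{(0)}(z)=E(z)\,\Phi(n^{1/3}z)\,H^{-1}e^{n\varphi(z)\sigma_3},\qquad z\in D .
\end{equation}
By \eqref{eq:Phi}, the matrix $\Phi H^{-1}$ equals
\begin{equation}\label{eq:columns}
(\Phi_0,\Phi_2),\qquad(\Phi_1,\Phi_2),\qquad(\Phi_2,-\Phi_1),\qquad(\Phi_0,-\Phi_1)
\end{equation}
above $\Sigma_+$, between $\Sigma_+$ and $\R$, between $\R$ and $\Sigma_-$, and below $\Sigma_-$, respectively. So $P^{(0)}$ has the same jumps as $S$ in $D$. By \eqref{eq:phi0} we can also write
\[
P^{(0)}(z)=E(z)\left[\Phi(n^{1/3}z)e^{in\vartheta(z)\sigma_3}\right]E(z)^{-1}\Pinf(z).
\]
Now \eqref{eq:Phias} and \eqref{eq:match} show that $P^{(0)}$ is bounded in $D$ uniformly in $n$, and that
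\[
P^{(0)}=\left(I+\O(n^{-1/12})\right)\Pinf\qquad\text{on }\partial D .
\]

\subsection{Final transformation $S\mapsto R$}

Let $R=SP^{-1}$, where $P$ is the local parametrix in each of the three disks and $P=\Pinf$ elsewhere. Then $R\to I$ at infinity. Its jump contour $\Sigma_R$ consists of the three circles and of the parts of the lips and of $\R\setminus[-2,2]$ outside the disks.

On these parts of the lips $|z|\ge n^{-1/4}$, so
\[
\Re\varphi(z)\le\Re\varphi^*(z)+C|\eps z|\le-\tfrac c2|z|^3\le-\tfrac c2n^{-3/4}.
\]
On the real part of $\Sigma_R$ we have $\Re\varphi(x)\ge c|x|$. Hence the jump $J_R$ of $R$ satisfies $J_R-I=\O(n^{-1/12})$ on $\partial D$, and $J_R-I=\O(n^{-1})$ in $L^1\cap L^\infty$ on the rest of $\Sigma_R$.

The Cauchy operators on $L^2(\Sigma_R)$ are bounded uniformly in $n$, because near the origin the contours for different $n$ are dilates of one another. The small norm theorem \cite[Sec.~7.5]{Deift} then says that
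\[
R(z)=I+\frac1{2\pi i}\int_{\Sigma_R}\frac{R_-(x)(J_R(x)-I)}{x-z}\ud x,\qquad
\|R_--I\|_2\le C\|J_R-I\|_2=\O(n^{-5/24}).
\]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:R}
R(z)=I+\O(n^{-1/12})
\end{equation}
at distance at least $cn^{-1/4}$ from $\Sigma_R$. The jumps are analytic and obey the same bounds after the contours are shifted by such a distance. So \eqref{eq:R} holds uniformly on $\C\setminus\Sigma_R$; compare \cite[Sec.~9]{BK}.

\subsection{Proof of Theorem \ref{th:limit}}

By \eqref{eq:R}, $S$ is bounded on $i\R\cup\Sigma$ uniformly in $n$. The lenses avoid $i\R\setminus\{0\}$, and opening them does not change the second column. Therefore
\begin{equation}\label{eq:Zbound}
|Z_1(z)|\le Ce^{-n\Re\varphi(z)}\quad\text{on }i\R,\qquad|Z_2(w)|\le Ce^{n\Re\varphi(w)}\quad\text{on }\Sigma .
\end{equation}

In \eqref{eq:KZ} put $x=un^{-2/3}$ and $y=vn^{-2/3}$, and replace $z,w$ by $n^{-1/3}z,n^{-1/3}w$. After division by $n^{2/3}$, the constant in front of the integral tends to $(2\pi i)^{-2}$.

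Fix nonzero $z\in i\R$ and $w\in\Sigma_\pm$. By \eqref{eq:P0}, \eqref{eq:columns} and \eqref{eq:R},
\[
Z_1(n^{-1/3}z)=\bigl(E(0)+o(1)\bigr)\Phi_0(z),\qquad
Z_2(n^{-1/3}w)=\pm\bigl(E(0)+o(1)\bigr)\widehat\Phi(w).
\]
The matrix $E(0)$ depends on $n$, but it is bounded and has determinant one. So the determinant in \eqref{eq:KZ} tends to $\pm\det(\Phi_0(z),\widehat\Phi(w))$, and the sign cancels the one in front of $\int_{\Sigma_\pm}$. Moreover, by \eqref{eq:param},
\[
nG(n^{-1/3}z)=\tfrac18(1-\eps)n^{-1/3}z^4+\tfrac12n^{1/3}\left(\beta^2-1+\tfrac32\eps\right)z^2\longrightarrow-tz^2 .
\]
Thus the integrand converges to that of \eqref{eq:K}, uniformly for bounded $u$ and $v$.

Since $f=G-\varphi$, it follows from \eqref{eq:Zbound}, Lemma \ref{lem:decay} and \eqref{eq:dist} that the integrand is at most
\[
\frac{C}{|z|+|w|}\,e^{-|z|^2-|w|^2+C(|z|+|w|)} .
\]
This is integrable over $i\R\times\Sigma$. Dominated convergence proves the theorem. \qed

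\section{Solution of RH problem \ref{rhp:M} and identification of the kernel}\label{sec:ident}

Now $s$ and $t$ are arbitrary real numbers. We turn a row vector $F(w)$ into a function with the jumps of $M$. Polynomial $F$ will give the rows of $M$, and a Cauchy integral will give the kernel.

\subsection{Six integral transforms}

For $k$ modulo $6$ put $d_k=-ie^{-k\pi i/3}$. Let $\e_k=(1,0)^T$ for even $k$ and $\e_k=(0,1)^T$ for odd $k$. Set
\[
(g_0,\dots,g_5)=(\Phi_0,\Phi_1,\Phi_2,\Phi_0,\Phi_2,\Phi_1),\qquad(\chi_0,\dots,\chi_5)=(0,1,-1,0,1,-1).
\]
From $\Phi_0=\Phi_1+\Phi_2$ and \eqref{eq:Phias} we get
\begin{gather}
g_{k-1}-g_{k+1}-\chi_kg_k=0,\label{eq:three}\\
g_k(w)=\left(\e_{k+1}+\O(w^{-1})\right)e^{(-1)^ki\theta(w)},\qquad|\arg(w/d_k)|\le\pi/3 .\label{eq:gas}
\end{gather}
As $(-1)^kid_k^3=-1$, the function $g_k$ decays like $e^{-|w|^3/3+\O(|w|)}$ along the ray $d_k\R^+$. For a $1\times2$ row vector $F$ of at most polynomial growth we define the entire functions
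\[
I_k(\zeta)=\int_0^{d_k\infty}F(w)g_k(w)e^{tw^2-i\zeta w}\ud w,\qquad m_k=I_{k-1}-I_{k+1}-\chi_kI_k .
\]
Directly from the definition,
\begin{equation}\label{eq:rel}
m_1+m_5=-m_2-m_4=m_0-m_3=\int_\Sigma F(w)\widehat\Phi(w)e^{tw^2-i\zeta w}\ud w .
\end{equation}
We assemble the $m_k$ into a row vector $N[F]$ as follows:
\begin{equation}\label{eq:table}
\begin{aligned}
\Omega_0:&\ \ (m_5,\ m_0,\ m_1,\ -m_1-m_2),&\qquad\Omega_3:&\ \ (-m_3,\ -m_2,\ -m_4-m_5,\ m_4),\\
\Omega_1:&\ \ (-m_3,\ m_0,\ m_1,\ -m_2),&\Omega_4:&\ \ (-m_3,\ m_0,\ -m_5,\ m_4),\\
\Omega_2:&\ \ (-m_3,\ -m_4,\ m_1+m_2,\ -m_2),&\Omega_5:&\ \ (m_1,\ m_0,\ -m_5,\ m_4+m_5).
\end{aligned}
\end{equation}
Multiplying out shows that the first two equalities in \eqref{eq:rel} imply $N[F]_+=N[F]_-J_k$ on every $\Gamma_k$.

Besides polynomials we shall use, for real $u$, the row vector $F_u$ given by
\[
F_u(w)\,\mathbf y=\frac1{2\pi i}\int_{i\R}\frac{\det(\Phi_0(z),\mathbf y)}{z-w}\,e^{-tz^2-uz}\ud z,\qquad\mathbf y\in\C^2,\quad w\notin i\R .
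\]
The density is entire and is $\O(e^{-c|z|^3})$ in sectors around $i\R$. So $F_u(w)=\O(1/(1+|w|))$ up to the imaginary axis. The restrictions of $F_u$ to the left and right half planes extend to entire functions $F^L$ and $F^R$, and
\begin{equation}\label{eq:Fjump}
\bigl(F^L(w)-F^R(w)\bigr)\mathbf y=\det(\Phi_0(w),\mathbf y)\,e^{-tw^2-uw}.
\end{equation}
In particular $F_u\Phi_0$ is entire, so that $I_0$ and $I_3$ are well defined. By \eqref{eq:K} and \eqref{eq:rel},
\begin{equation}\label{eq:Km}
\K(u,v;s,t)=-\frac1{2\pi i}\,(m_0-m_3)(iv)\qquad\text{for }F=F_u .
\end{equation}

\subsection{Asymptotics}

Put $\zeta_k=e^{-k\pi i/3}\zeta$ and $\omega_k=e^{-k\pi i/3}\zeta_k^{1/2}$, so that $\omega_k^2=(-1)^k\zeta$ and $(-1)^k\omega_k^3=\zeta_k^{3/2}$. With $C_0=\sqrt{2\pi}\,e^{t^3/3-2st}$, let
\[
\Lambda_k(\zeta)=\frac{C_0}{\sqrt2}\,e^{-k\pi i/3}\zeta_k^{-1/4}\exp\left(-(-1)^k\left(\tfrac23\omega_k^3+2s\omega_k+t\zeta\right)\right).
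\]

\begin{lemma}\label{lem:saddle}
The following hold as $\zeta\to\infty$, uniformly for $|\arg\zeta_k|\le3\pi/4$.
\begin{itemize}
\item[\rm(a)] If $F$ is a polynomial of degree $j\in\{0,1\}$, then
$m_k=\Lambda_k\left(F(-i\omega_k)\e_k+\O(|\zeta|^{(j-1)/2})\right)$.
\item[\rm(b)] If $F=F_u$, then $\widehat m_k=\Lambda_k\,\O(|\zeta|^{-1/2})$. Here $\widehat m_k=m_k-(u+i\zeta)^{-1}$ for $k=0,3$, and $\widehat m_k=m_k$ otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\eta=(-1)^k$ and $\zeta_k^{1/2}=\rho+i\rho'$. Since $\tan^2(3\pi/8)<6$, we have $\rho'^2\le6\rho^2$, and $\rho$ is comparable to $|\zeta|^{1/2}$. Let $\xi=e^{-k\pi i/3}(\zeta+2\eta s)$. The substitution $w=-i\eta t+d_k\lambda$ gives
\begin{equation}\label{eq:airy}
-i\eta\theta(w)+tw^2-i\zeta w=\tfrac13\lambda^3-\xi\lambda-\eta t\zeta+\tfrac13t^3-2st .
\end{equation}
Let $L$ be the line in the $w$-plane on which $\lambda=\xi^{1/2}+ix$, oriented by increasing $x\in\R$. It meets the ray $d_k\R^+$ at a right angle, in a point $w_*=(\rho+\O(1))d_k$. Let $g=g_{k+1}$ on the part of $L$ before $w_*$, and $g=g_{k-1}$ on the part after $w_*$. By \eqref{eq:gas}, on all of $L$ we have $g=(\e_k+\O(|\zeta|^{-1/2}))e^{-i\eta\theta}$.

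\emph{Deformation.} Let $F$ be a polynomial. By \eqref{eq:three} we may move the common starting point of the three integrals in $m_k$ from $0$ to $w_*$. We then turn the paths of $I_{k\pm1}$ into the two halves of $L$. This is allowed by \eqref{eq:gas} and \eqref{eq:airy}, because $\Re\lambda^3\le-\rho|\Im\lambda|^2$ far out in the regions that are swept. Thus
\begin{equation}\label{eq:deform}
m_k=\int_LFg\,e^{tw^2-i\zeta w}\ud w-\chi_k\int_{w_*}^{d_k\infty}Fg_k\,e^{tw^2-i\zeta w}\ud w .
\end{equation}

Now let $F=F_u$. If $k\ne0,3$, the only path that touches $i\R\setminus\{0\}$ during the deformation is the one carrying $\Phi_0$. Since $F_u\Phi_0$ is entire, \eqref{eq:deform} remains true. If $k=0$ or $3$, the segment $[0,w_*]$ lies on $i\R$, and the integrals $I_{k\pm1}$ traverse it with different boundary values of $F_u$. We have $\det(\Phi_0,\Phi_2)=1=-\det(\Phi_0,\Phi_1)$. So by \eqref{eq:Fjump} the right-hand side of \eqref{eq:deform} gains, in both cases, the term
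\[
\int_0^{w_*}e^{-(u+i\zeta)w}\ud w=\frac{1-e^{-(u+i\zeta)w_*}}{u+i\zeta}.
\]
Here $|e^{-(u+i\zeta)w_*}/\Lambda_k|=\exp(-\frac13\rho^3-\rho\rho'^2+\O(\rho^2))$. Hence \eqref{eq:deform} holds for $\widehat m_k$ with an error $\Lambda_k\O(e^{-c\rho^3})$.

\emph{The integral over the ray.} For $w=rd_k$ with $r\ge|w_*|$, the integrand divided by $\Lambda_k$ has modulus at most
\[
\exp\left(-\tfrac13r^3-r\Re\zeta_k+\tfrac23\Re\zeta_k^{3/2}+\O(r^2)\right)
=\exp\left(-\tfrac13r^3-\rho^2\left(r-\tfrac23\rho\right)+\rho'^2(r-2\rho)+\O(r^2)\right).
\]
We have $r\ge\frac23\rho$ and $6\rho^2(r-2\rho)\le\frac14r^3$. So the exponent is at most $-\frac1{12}r^3+\O(r^2)$, and the integral is $\Lambda_k\O(e^{-c\rho^3})$.

\emph{The integral over $L$.} On $L$ we have $\ud w=e^{-k\pi i/3}\ud x$, $w=-i\omega_k+\O(1+|x|)$, and
\[
\tfrac13\lambda^3-\xi\lambda=-\tfrac23\xi^{3/2}-\xi^{1/2}x^2-\tfrac i3x^3 .
\]
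Furthermore $\frac23\xi^{3/2}=\eta\left(\frac23\omega_k^3+2s\omega_k\right)+\O(|\zeta|^{-1/2})$, and
\[
\int_\R e^{-\xi^{1/2}x^2-ix^3/3}\ud x=\sqrt\pi\,\xi^{-1/4}+\O(|\zeta|^{-1}),\qquad
\int_\R(1+|x|)\bigl|e^{-\xi^{1/2}x^2}\bigr|\ud x=\O(|\zeta|^{-1/4}).
\]
Together with \eqref{eq:airy} these give (a). They also give (b), since $F_u=\O(|\zeta|^{-1/2})$ on $L$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ident}}

\emph{Solvability.} Apply \eqref{eq:table} to each row of
\[
F(w)=\sm{0&1\\1&0\\0&-w\\-w&0},
\]
and let $N=C_0^{-1}N[F]$ be the resulting $4\times4$ matrix. It satisfies conditions (1) and (2) of RH problem \ref{rhp:M}.

The vector $F(-i\omega_k)\e_k$ equals $(0,1,0,i\omega_k)^T$ for even $k$ and $(1,0,i\omega_k,0)^T$ for odd $k$. Let $\A_1,\dots,\A_4$ be the columns of $\A$. Comparing branches, we find that for $|\arg\zeta_k|\le2\pi/3$ the leading term $C_0^{-1}\Lambda_kF(-i\omega_k)\e_k$ is exactly
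\begin{equation}\label{eq:leading}
\begin{array}{c|cccccc}
k&0&1&2&3&4&5\\\hline
\Im\zeta>0&\A_2&\A_3&-\A_4&-\A_1&-\A_2&\A_1\\
\Im\zeta<0&\A_2&\A_1&-\A_2&-\A_1&\A_4&-\A_3
\end{array}
\end{equation}
In $\Omega_j$, the table \eqref{eq:table} involves only $m_{j-1},\dots,m_{j+2}$, and $|\arg\zeta_k|\le2\pi/3$ for these four indices. Four entries of \eqref{eq:table} are sums of two terms. In each of them, one term has $|\arg\zeta_k|=x\in[0,\pi/3]$ and the other has $|\arg\zeta_k|=x+\pi/3$. The first $\Lambda_k$ is exponentially smaller than the second, since $\cos\frac{3x}2+\sin\frac{3x}2\ge1$. Lemma \ref{lem:saddle}(a) and \eqref{eq:leading} therefore give, in all six sectors,
\[
N(\zeta)=B(\zeta)\left(A+\O(|\zeta|^{-1/2})\right)e^{\Theta(\zeta)} .
\]

It follows that the entire function $\det N$ tends to $1$, so $\det N=1$. It also follows that $Q=N\A^{-1}$ is bounded at infinity. The matrix $\A$ has the jumps $J_0$ and $J_3$ on the real line, so $Q$ has no jump there. On the other four rays, $e^\Theta J_ke^{-\Theta}-I$ is $\O(e^{-c|\zeta|^{3/2}})$, and hence so is $Q_+-Q_-$. Since $3\pi/4>2\pi/3$, these bounds persist when the four rays are turned slightly. So the Cauchy transform of $Q_+-Q_-$, taken over the parts of the rays with $|\zeta|>1$, is $\O(\zeta^{-1})$ uniformly. Subtracting it from $Q$ leaves a function that is analytic and bounded near infinity. We conclude that $Q=Q_\infty+\O(\zeta^{-1})$ for a constant matrix $Q_\infty$ of determinant one.

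Thus $M=Q_\infty^{-1}N$ solves RH problem \ref{rhp:M}. If $M'$ is another solution, then $M'M^{-1}$ is entire and tends to $I$, so $M'=M$.

\emph{The kernel.} Fix a real $u\ne0$ and take $F=F_u$. Let $\widehat N$ be the row vector \eqref{eq:table} with each $m_k$ replaced by $\widehat m_k$. Since $\widehat m_0-\widehat m_3=m_0-m_3$, the relations \eqref{eq:rel} still hold, so $\widehat N$ has the jumps of $M$. Its only pole is at $\zeta=iu$, which lies in $\Omega_1$ or $\Omega_4$. In both cases the polar part is $\begin{pmatrix}1&-1&0&0\end{pmatrix}/(u+i\zeta)$.

By Lemma \ref{lem:saddle}(b) and the comparison of exponents just made, $\widehat Ne^{-\Theta}=\O(|\zeta|^{-3/4})$. By condition (3), $e^\Theta M^{-1}=\O(|\zeta|^{1/4})$. Hence $\widehat NM^{-1}$ is meromorphic in $\C$, has a single simple pole, and tends to $0$ at infinity. Liouville's theorem gives
\[
\widehat N(\zeta)M(\zeta)^{-1}=\frac1{u+i\zeta}\begin{pmatrix}1&-1&0&0\end{pmatrix}M(iu)^{-1}.
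\]
Put $\zeta=iv$ with $v\in\R\setminus\{0,u\}$, and multiply on the right by $M(iv)\begin{pmatrix}1&1&0&0\end{pmatrix}^T$. By \eqref{eq:table} the left-hand side becomes $(m_0-m_3)(iv)$. By \eqref{eq:Kcr} the right-hand side becomes $-2\pi i\,\Kcr(u,v;s,t)$. In view of \eqref{eq:Km}, this says that $\K(u,v;s,t)=\Kcr(u,v;s,t)$. Since $\K$ is continuous, $\Kcr$ extends continuously to $\R^2$ and the equality holds everywhere.

This proves Theorem \ref{th:ident}, and with Theorem \ref{th:limit} it proves Theorem \ref{th:main}. \qed

\begin{thebibliography}{99}

\bibitem{BI} P. Bleher and A. Its,
\emph{Double scaling limit in the random matrix model: the Riemann-Hilbert approach},
Comm. Pure Appl. Math. 56 (2003), 433--516.

\bibitem{BK} P. Bleher and A.B.J. Kuijlaars,
\emph{Large $n$ limit of Gaussian random matrices with external source, part III: double scaling limit},
Comm. Math. Phys. 270 (2007), 481--517.

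\bibitem{CK} T. Claeys and A.B.J. Kuijlaars,
\emph{Universality of the double scaling limit in random matrix models},
Comm. Pure Appl. Math. 59 (2006), 1573--1603.

\bibitem{CKLW} T. Claeys, A.B.J. Kuijlaars, K. Liechty and D. Wang,
\emph{Propagation of singular behavior for Gaussian perturbations of random matrices},
Comm. Math. Phys. 362 (2018), 1--54. (arXiv:1608.05870)

\bibitem{CKW} T. Claeys, A.B.J. Kuijlaars and D. Wang,
\emph{Correlation kernels for sums and products of random matrices},
Random Matrices Theory Appl. 4 (2015), 1550017.

\bibitem{Deift} P. Deift,
\emph{Orthogonal Polynomials and Random Matrices: a Riemann-Hilbert Approach},
Courant Lecture Notes in Mathematics 3, Amer. Math. Soc., Providence, 1999.

\bibitem{DKZ} S. Delvaux, A.B.J. Kuijlaars and L. Zhang,
\emph{Critical behavior of non-intersecting Brownian motions at a tacnode},
Comm. Pure Appl. Math. 64 (2011), 1305--1383.

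\bibitem{Du} M. Duits,
\emph{Painlev\'e kernels in Hermitian matrix models},
Constr. Approx. 39 (2014), 173--196. (arXiv:1302.1710)

\bibitem{DG} M. Duits and D. Geudens,
\emph{A critical phenomenon in the two-matrix model in the quartic/quadratic case},
Duke Math. J. 162 (2013), 1383--1462. (arXiv:1111.2162)

\bibitem{DKM} M. Duits, A.B.J. Kuijlaars and M.Y. Mo,
\emph{The Hermitian two matrix model with an even quartic potential},
Mem. Amer. Math. Soc. 217 (2012), no. 1022.

\bibitem{EyM} B. Eynard and M.L. Mehta,
\emph{Matrices coupled in a chain: eigenvalue correlations},
J. Phys. A 31 (1998), 4449--4456.

\bibitem{FN} H. Flaschka and A.C. Newell,
\emph{Monodromy and spectrum-preserving deformations I},
Comm. Math. Phys. 76 (1980), 65--116.

\bibitem{FIKN} A.S. Fokas, A.R. Its, A.A. Kapaev and V.Yu. Novokshenov,
\emph{Painlev\'e Transcendents: the Riemann-Hilbert Approach},
Mathematical Surveys and Monographs 128, Amer. Math. Soc., Providence, 2006.

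\bibitem{FIK} A.S. Fokas, A.R. Its and A.V. Kitaev,
\emph{The isomonodromy approach to matrix models in 2D quantum gravity},
Comm. Math. Phys. 147 (1992), 395--430.

\bibitem{HMcL} S.P. Hastings and J.B. McLeod,
\emph{A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg-de Vries equation},
Arch. Rational Mech. Anal. 73 (1980), 31--51.

\bibitem{Kui} A.B.J. Kuijlaars,
\emph{The tacnode Riemann-Hilbert problem},
Constr. Approx. 39 (2014), 197--222. (arXiv:1304.6227)

\bibitem{LW} K. Liechty and D. Wang,
\emph{Two Lax systems for the Painlev\'e II equation, and two related kernels in random matrix theory},
SIAM J. Math. Anal. 48 (2016), 3618--3666. (arXiv:1601.01603)

\end{thebibliography}
\end{document}
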